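\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\act}{\operatorname{act}}
\newcommand{\Os}{\mathscr{O}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
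\newcommand{\q}{\mathfrak{q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[Two theorems on Hopf $2$-cocycles]
{Elementary proofs of two theorems on Hopf $2$-cocycles for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give simpler proofs of the two main theorems of Gelaki's paper on Hopf
$2$-cocycles for complex reductive groups. The first theorem computes the
support of a cocycle from equivariant data when the identity component is a
torus. We deduce it from one idempotent and Frobenius reciprocity. The second
says that only tori carry minimal cocycles which deform the trivial one. We
prove it without quantization theory, using leading terms of the $R$-form and
the Casimir element.
\end{abstract}

\maketitle
\begingroup
\footnotesize
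\tableofcontents
\endgroup

\section{Introduction}\label{sec:introduction}

Throughout, $G$ is a complex reductive group, possibly disconnected. A Hopf
$2$-cocycle $J$ for $G$ makes the forgetful functor on $\Rep(G)$ into a tensor
functor. It is \textbf{minimal} if the form $R=J_{21}^{-1}J$ on $\Os(G)$ is
nondegenerate. Up to gauge equivalence, every cocycle comes from a minimal one
on a closed subgroup, its \textbf{support}. This theory goes back to Movshev
\cite{Mo} for finite groups and is developed for algebraic groups in
\cite{EG,G1,G3}. Much of the interest in the reductive case comes from a
question of Etingof and Gelaki.

\begin{question}[{\cite[Question 7.2]{EG}}]\label{q:torus}
Does the existence of a minimal Hopf $2$-cocycle for $G$ force $G^\circ$ to be
a torus? \qed
\end{question}

Gelaki \cite{G2} proves two main theorems related to this question, and we
reprove both. Neither proof uses a result of \cite{G2}.

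The first theorem concerns extensions
\[
 1\longrightarrow T\longrightarrow G\xrightarrow{\pi}K\longrightarrow1
\]
of a finite group by a torus. Here cocycles $J_\D$ are attached to rank-one
admissible data $\D=(S,\Psi,L,U,\tau,\mu)$, in which $S\subseteq\widehat T$ has
finite index and $L$ is a subgroup of $K$; see \S\ref{sec:data}. (For the
parallel construction over finite tensor categories, see \cite{GGM}.) With
$y_0:=S\in\widehat T/S$, put
\[
 \Lambda_\D:=\{s\in S\mid \Psi(s,t;y_0)=\Psi(t,s;y_0)\text{ for all }t\in S\}.
\]

\begin{theoremA}[{\cite[Theorem 3.10]{G2}}]
For every rank-one admissible datum $\D$, some conjugate $H$ of the support of
$J_\D$ satisfies $\pi(H)=L$ and $H\cap T=\Lambda_\D^\perp$. In particular,
$J_\D$ is minimal exactly when $L=K$ and $\Lambda_\D=\{1\}$.
\end{theoremA}

The idea of reading the support from the center of an internal endomorphism
algebra is Gelaki's, and we keep it. In \cite{G2} that algebra is computed in
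full, as a matrix algebra over a twisted groupoid algebra with a shifted
grading, and the center theorem \cite[Theorem 3.5]{G1} is then applied. We do
not compute the algebra. A single full idempotent gives its center, and the
definition of $R$ relates the center to $H$. No groupoids or stabilizer
cocycles occur.

The second theorem settles Question~\ref{q:torus} for deformations.

\begin{theoremB}[{\cite[Theorem 5.10]{G2}}]
If the trivial Hopf $2$-cocycle and a minimal Hopf $2$-cocycle for a reductive
group $G$ belong to one regular family, then $G$ is a torus.
\end{theoremB}

The proof in \cite{G2}, following \cite[Section 6]{EG}, first makes the cocycle
local by a formal gauge transformation. It then invokes Etingof--Kazhdan theory
\cite{EK1,EK2} to replace the cocycle by the quantization of a classical
$r$-matrix, and transports algebraic functions through the resulting
isomorphism. The contradiction comes from the algebraic hull of the carrier of
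the $r$-matrix.

We use none of these steps. Instead we define a carrier $\q$ directly, as the
set of Lie algebra elements whose twisted action is a limit of contractions of
$R$. Minimality makes $\q$ an ideal, and a computation with the Casimir element
shows that this ideal is central. Connectedness and commutativity of $G$ then
follow together. Besides the basic identities for $R$, the only tools are the
Poincar\'e--Birkhoff--Witt (PBW) theorem and linear algebra over $\CC[[h]]$.

Several ingredients of this argument are borrowed. The twisted action of the
Lie algebra is the construction studied by Gurevich and Majid \cite{GM}. The
algebra $B$ below is an $h$-adic version of Radford's minimal quasitriangular
subalgebra \cite{Ra}. Lemma~\ref{lem:leading} adapts the proof of the
Cartier--Milnor--Moore theorem by the convolution logarithm
\cite[Section 3.8]{C}. The final step begins like the usual proof of
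Whitehead's first lemma, and it replaces the classical fact, used in
\cite{EG,G2}, that a nonzero semisimple Lie algebra has no nondegenerate
$2$-cocycle.

Section~\ref{sec:preliminaries} fixes notation. Sections~\ref{sec:support}
and~\ref{sec:deformations} prove Theorems A and B and can be read independently.

\section{Preliminaries}\label{sec:preliminaries}

General references are \cite{EGNO} and \cite[Chapter 2]{Ma}. We write
$f_1\otimes f_2$ for the coproduct of $f\in\Os(G)$.

\subsection{\texorpdfstring{Hopf $2$-cocycles and $R$-forms}{Hopf 2-cocycles and R-forms}}
\label{sec:cocycles}

Let $\Bbbk$ be a commutative $\CC$-algebra, and put $F(X):=X\otimes\Bbbk$ for
$X\in\Rep(G)$. The natural endomorphisms of $F$ form the convolution algebra
$\Uu:=\Hom_\CC(\Os(G),\Bbbk)$. For $u\in\Uu$, set $\eps(u):=u(1)$ and
$\Delta_0(u)(f,f'):=u(ff')$. Bilinear forms on $\Os(G)$ act in the same way on
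$F(X)\otimes_\Bbbk F(Y)$.

A $\Bbbk$-valued \textbf{Hopf $2$-cocycle} is a convolution-invertible bilinear
form $J$, with $J(f,1)=J(1,f)=\eps(f)$, whose operators
\[
 J:F(X)\otimes_\Bbbk F(Y)\longrightarrow F(X\otimes Y)
\]
are a tensor structure on $F$. Cocycles giving isomorphic tensor functors are
\textbf{gauge equivalent}. The product
\[
 f\star f':=J^{-1}(f_1,f_1')\,f_2f_2'\,J(f_3,f_3')
\]
turns the coalgebra $\Os(G)\otimes\Bbbk$ into a Hopf algebra $\Hh$ with
bijective antipode $\mathsf S$. Put
\[
 \Delta(u):=J^{-1}\Delta_0(u)J,\qquad R:=J_{21}^{-1}J,\qquad
 \ell(f):=R(-,f)\in\Uu .
\]
Then $\Delta(u)(f,f')=u(f\star f')$, and $J$ identifies the flip in $\Rep(G)$
with $\mathrm{flip}\circ R$. The cotriangular identities for $(\Hh,R)$ give
$\ell(1)=1$, $\eps(\ell(f))=\eps(f)$, and
\begin{equation}\label{eq:R}
\begin{gathered}
 \ell(f\star f')=\ell(f')\ell(f),\qquad
 \Delta\ell(f)=\ell(f_1)\otimes\ell(f_2),\\
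 R(f,f')=R(\mathsf Sf',f).
\end{gathered}
\end{equation}

Suppose $\Bbbk=\CC$. The definition of the support rests on
\cite[Theorem 3.1]{G1}: there is a closed subgroup $H\subseteq G$, unique up to
conjugacy, such that $J$ is gauge equivalent to the pullback of a minimal
cocycle along $\Os(G)\to\Os(H)$. If $J$ equals such a pullback, the radical of
$R$ is the ideal of functions vanishing on $H$. Thus $J$ is minimal if and only
if $H=G$.

\subsection{Admissible data}\label{sec:data}

Assume that $T:=G^\circ$ is a torus, and let $\pi:G\to K:=G/T$. For a subgroup
$L\subseteq K$, put $G_L:=\pi^{-1}(L)$. Then $\Rep(G_L)$ is the
equivariantization $\Rep(T)^L$, for an action that we write $X\mapsto{}^kX$.
The simple objects of $\Rep(T)$ are denoted by $\delta_x$, $x\in\widehat T$.

Let $S\subseteq\widehat T$ have finite index, and let $\Psi$ be a normalized
$2$-cocycle on $\widehat T$ with values in the functions
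$\widehat T/S\to\CC^\times$. These define a semisimple $\Rep(T)$-module category
$\M$. Its simple objects are $\delta_y$, $y\in\widehat T/S$, the action is
$\delta_x\otimes\delta_y=\delta_{xy}$, and the associator of
$\delta_x,\delta_z,\delta_y$ is the scalar $\Psi(x,z;y)$.

An \textbf{admissible datum} $\D=(S,\Psi,L,U,\tau,\mu)$ adds an $L$-equivariant
structure on $\M$ in the sense of \cite{ENO}. This consists of autoequivalences
$U_k$, $k\in L$, and coherent isomorphisms
\[
 \tau_k:U_k(X\otimes M)\cong{}^kX\otimes U_k(M),\qquad
 \mu_{k,l}:U_kU_l\cong U_{kl}.
\]
The equivariant objects form a semisimple $\Rep(G_L)$-module category $\M^L$,
whose morphisms are the $L$-invariant morphisms in $\M$. The datum has
\textbf{rank one} if $\M^L$ has only one simple object $V$. In that case
\[
 F_\D(X):=\Hom_{\M^L}(V,X\otimes V)
\]
is a fiber functor on $\Rep(G_L)$, with tensor structure given by composition.
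We shall see that it is given by a Hopf $2$-cocycle for $G_L$. That cocycle,
regarded as a cocycle for $G$, is $J_\D$.

\section{The support theorem}\label{sec:support}

Fix a rank-one datum $\D$, and let $\overline V\in\M$ be the object underlying
$V$. For $x\in\widehat T$, put $X_x:=\Ind_T^{G_L}\delta_x$.

\subsection{The endomorphism algebra}

The internal endomorphism algebra of $\overline V$ is the $\widehat T$-graded
algebra
\[
 A:=\bigoplus_{x\in\widehat T}A_x,\qquad
 A_x:=\Hom_\M(\delta_x\otimes\overline V,\overline V),\qquad
 ab:=a\circ(\id\otimes b),
\]
where the associator is understood. Thus
$\Hom_T(X,A)=\Hom_\M(X\otimes\overline V,\overline V)$ for $X\in\Rep(T)$.

Applying $U_k$, $\tau_k$, and the isomorphism $U_k(\overline V)\cong\overline V$
identifies this space for $X$ with the same space for ${}^kX$, compatibly with
composition. By Yoneda's lemma we get coherent algebra isomorphisms
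${}^kA\cong A$. In other words, the action of $T$ on $A$ extends to an action of
$G_L$ by algebra automorphisms. Taking $L$-invariants gives
\begin{equation}\label{eq:represent}
 \Hom_{G_L}(X,A)=\Hom_{\M^L}(X\otimes V,V)=F_\D(X)^*,\qquad X\in\Rep(G_L).
\end{equation}

The object $X\otimes\overline V$ is $\dim X$ times as long as $\overline V$, so
$\dim F_\D(X)=\dim X$. As $\Rep(G_L)$ is semisimple, $F_\D$ is isomorphic to the
forgetful functor, and its tensor structure is a Hopf $2$-cocycle $J$ for
$G_L$. Choose the isomorphism so that $J$ is the pullback of a minimal cocycle
on a subgroup $H\subseteq G_L$. Then $H$ is also a support of $J_\D$ in $G$.
Now \eqref{eq:represent} is a natural isomorphism $X^*\to\Hom_{G_L}(X,A)$,
$\varphi\mapsto a_\varphi$. Both $J$ and the product of $A$ are given by
composition, so
\begin{equation}\label{eq:product}
 a_\varphi(v)\,a_\chi(w)=a_{(\varphi\otimes\chi)J^{-1}}(v\otimes w)
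 \qquad(\varphi\in X^*,\ \chi\in Y^*).
\end{equation}

\subsection{The center}

We compute the graded center $Z$ of $A$ in two ways. The second computation is
the part of \cite[Theorem 3.5]{G1} that we need.

\begin{lemma}\label{lem:center-lattice}
The space $Z_x$ is one-dimensional for $x\in\Lambda_\D$ and zero otherwise.
\end{lemma}

\begin{proof}
Since $X_x\otimes V$ is a multiple of $V$, the simple summands of
$\delta_x\otimes\overline V$ occur in $\overline V$. Hence $\delta_{y_0}$ occurs
in $\overline V$. Let $e\in A_1=\End(\overline V)$ project onto one copy of it.
By the definition of $\M$, the algebra $eAe$ has a homogeneous basis $u_s$,
$s\in S$, with $u_su_t=\Psi(s,t;y_0)u_{st}$. Its center is spanned by the $u_s$
with $s\in\Lambda_\D$.

Every simple summand of $\overline V$ is isomorphic to some
$\delta_x\otimes\delta_{y_0}$, so the projection onto it lies in
$A_xeA_{x^{-1}}$. Thus $AeA=A$. By Morita invariance of the center,
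$z\mapsto ez$ is an isomorphism $Z\to Z(eAe)$, and it preserves degrees.
\end{proof}

\begin{lemma}\label{lem:center-support}
For every $x\in\widehat T$, one has $Z_x\cong\Hom_H(X_x,\CC)$.
\end{lemma}

\begin{proof}
Let $X\in\Rep(G_L)$ and $\varphi\in X^*$. The images of the maps $a_\chi$ span
$A$. So by \eqref{eq:product}, $a_\varphi$ takes values in $Z$ if and only if
$(\varphi\otimes\chi)J^{-1}=(\varphi\otimes\chi)J_{21}^{-1}$ for all $Y$ and
$\chi\in Y^*$, that is, $(\varphi\otimes\chi)R=\varphi\otimes\chi$. This says
that each function $g\mapsto\varphi(gv)-\varphi(v)$ lies in the radical of $R$,
which is the ideal of $H$. Hence $\Hom_{G_L}(X,Z)\cong\Hom_H(X,\CC)$. Take
$X=X_x$ and apply Frobenius reciprocity.
\end{proof}

\begin{proof}[Proof of Theorem A]
Compare the two lemmas. For $x=1$ we have $X_1=\CC[L]$, so
\[
 1=\dim\Hom_H(\CC[L],\CC)=[L:\pi(H)].
\]
Thus $\pi(H)=L$, and consequently $X_x|_H=\Ind_{H\cap T}^H\delta_x$. This module
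has a nonzero invariant functional exactly when $x$ is trivial on $H\cap T$.
Therefore $(H\cap T)^\perp=\Lambda_\D$, that is, $H\cap T=\Lambda_\D^\perp$.
Finally, $H=G$ if and only if $\pi(H)=K$ and $H\cap T=T$, which is the stated
criterion for minimality.
\end{proof}

\section{Deformations of the trivial cocycle}\label{sec:deformations}

Now let $G$ be any reductive group, with Lie algebra $\g$. Let
$\m\subseteq\Os(G)$ be the ideal of the identity. We identify $U(\g)$ with the
algebra of functionals on $\Os(G)$ that vanish on some power of $\m$.

\subsection{Regular families and leading terms}

A \textbf{regular family} is an $\Os(\Sigma)$-valued Hopf $2$-cocycle $J$, where
$\Sigma$ is an irreducible normal affine curve. We assume that
$J(z_0)=\eps\otimes\eps$ and that $J(z_1)$ is minimal, for two points
$z_0,z_1\in\Sigma$. Taylor expansion at $z_0$ embeds $\Os(\Sigma)$ in
$\CC[[h]]$, and we apply \S\ref{sec:cocycles} with $\Bbbk=\CC[[h]]$. Thus
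$\Uu=\Os(G)^*[[h]]$, and $J\equiv R\equiv\eps\otimes\eps\pmod h$. Put
$E:=\CC((h))$ and
\[
 P:=\ell(\Hh),\qquad
 B:=\text{the $h$-adic closure of }\Uu\cap P[h^{-1}]\text{ in }\Uu .
\]
By \eqref{eq:R}, both are subalgebras of $\Uu$, and $P$ contains every
$R(f,-)$. The formula for $\Delta\ell(f)$ shows that $P$, and hence $B$, is
stable under the maps
\begin{equation}\label{eq:hits}
 u\longmapsto u(f\star-),\qquad u\longmapsto u(-\star f)\qquad(f\in\Hh).
\end{equation}
Moreover, $B$ is saturated: if $u\in\Uu$ and $hu\in B$, then $u\in B$. So
$\overline B:=B/hB$ is a subalgebra of $\Os(G)^*$.

Minimality enters only through the next lemma, whose determinant argument is
that of \cite[Lemma 5.2]{G2}.

\begin{lemma}\label{lem:density}
For $X\in\Rep(G)$ and $g\in G$, some element of $P[h^{-1}]$ acts on
$X\otimes E$ as $g$.
\end{lemma}

\begin{proof}
Let $(a_i)$ be a basis of the space of matrix coefficients of $X$. Minimality at
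$z_1$ gives functions $b_j\in\Os(G)$ such that $\det R(a_i,b_j)\in\Os(\Sigma)$
does not vanish at $z_1$. This determinant is invertible in $E$. Hence an
$E$-linear combination of the $\ell(b_j)$ takes the value $a_i(g)$ on each
$a_i$.
\end{proof}

If $u=h^ku_k+h^{k+1}u_{k+1}+\cdots$ with $u_k\neq0$, we call $h^ku_k$ the
\textbf{leading term} of $u$ and $u_k$ its \textbf{leading coefficient}. The
leading terms of the elements of $P$ span a graded $\CC[h]$-subalgebra $\gr P$
of $\Os(G)^*[h]$. Its image under $h\mapsto1$ is $\overline B$.

\begin{lemma}\label{lem:leading}
The $\CC[h]$-algebra $\gr P$ is generated by finitely many homogeneous elements
of $\g[h]$. Consequently, $\overline B=U(\q_0)$ for a Lie subalgebra
$\q_0\subseteq\g$.
\end{lemma}

\begin{proof}
Let $p=\ell(f)$ have leading term $h^ku$. If $a_0,\dots,a_k\in\m$, then
\[
 p(a_0\star\cdots\star a_k)=R(a_0,f_1)\cdots R(a_k,f_{k+1})\in h^{k+1}\CC[[h]].
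\]
Hence $u$ vanishes on $\m^{k+1}$, and $\gr P\subseteq U(\g)[h]$.

Choose a finite-dimensional subcoalgebra $C\subseteq\Os(G)$ with $f\in C[[h]]$.
By Gaussian elimination, the $\CC[[h]]$-module $\ell(C[[h]])$ has a basis
$(p_i)$ whose leading coefficients are linearly independent. By \eqref{eq:R},
$\Delta p=\sum c_{ij}\,p_i\otimes p_j$ with $c_{ij}\in\CC[[h]]$. The leading
terms of these summands cannot cancel, and the leading term of $\Delta p$ is
$h^k\Delta_0(u)$. Thus $\Delta_0(\gr P)\subseteq\gr P\otimes_{\CC[h]}\gr P$.

It follows that the convolution logarithm
\[
 \lambda:=\log_*(\id)=\sum_{n\geq1}\frac{(-1)^{n-1}}{n}(\id-\eps)^{*n}
\]
of the bialgebra $U(\g)[h]$ preserves $\gr P$; the sum is finite on each
element. The values of $\lambda$ lie in $\g[h]$, because $U(\g)$ is spanned by
powers $x^n$ with $x\in\g$, and $\lambda(e^{tx})=tx$. The identity
$\id=\sum_n\lambda^{*n}/n!$ now shows that $\gr P$ is generated by
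$\gr P\cap\g[h]$. This is a graded submodule of a finitely generated
$\CC[h]$-module. Setting $h=1$ gives the last assertion.
\end{proof}

\subsection{The carrier}

Regard $\g$ as the adjoint representation. For $X\in\Rep(G)$, the action map
$\act_X:\g\otimes X\to X$ is a morphism in $\Rep(G)$. For $x\in\g[[h]]$, define
$\widetilde x\in\Uu$ by
\[
 \widetilde x\,v:=\act_X\bigl(J(x\otimes v)\bigr),\qquad v\in X[[h]].
\]
The map $x\mapsto\widetilde x$ is $\CC[[h]]$-linear, with
$\widetilde x\equiv x\pmod h$ and $\eps(\widetilde x)=0$. We write $u\cdot x$ for
the action of $u\in\Uu$ on $\g[[h]]$.

\begin{lemma}\label{lem:tilde}
The following hold.
\begin{enumerate}
\item For $x\in\g[[h]]$ and $f,f'\in\Hh$,
\begin{equation}\label{eq:leibniz}
 \widetilde x(f\star f')
 =\widetilde x(f)\,\eps(f')+\widetilde{\ell(f)\cdot x}\,(f').
\end{equation}
\item Let $t\in\g\otimes\g$ be $G$-invariant, and write
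$J^{-1}t=\sum_ix_i\otimes y_i$. Then $\sum_i\widetilde x_i\widetilde y_i$ is the
image of $t$ under the multiplication $\g\otimes\g\to U(\g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply the tensor functor $(F,J)$ to the Leibniz rule
\[
 \act_{X\otimes Y}
 =\act_X\otimes\id+(\id\otimes\act_Y)(\mathrm{flip}\otimes\id).
\]
The flip becomes $\mathrm{flip}\circ R$. Writing $R=\sum R'\otimes R''$ on
$\g\otimes X$, we obtain
$\Delta\widetilde x=\widetilde x\otimes1+\sum R''\otimes\widetilde{R'\cdot x}$,
which is \eqref{eq:leibniz}.

(2) Associativity of the tensor structure gives
\[
 \sum_i\widetilde x_i\widetilde y_i\,v
 =\act_X(\id\otimes\act_X)\bigl(J_{\g\otimes\g,X}(t\otimes v)\bigr).
\]
Since $t$ is invariant and $J$ is normalized, $J_{\g\otimes\g,X}$ fixes
$t\otimes v$.
\end{proof}

We define the \textbf{carrier} of $J$ to be the saturated submodule
\[
 \q:=\{x\in\g[[h]]\mid\widetilde x\in B\}.
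\]

\begin{proposition}\label{prop:carrier}
The following hold.
\begin{enumerate}
\item The subspace $\q[h^{-1}]\subseteq\g\otimes E$ is $G$-stable, and hence an
ideal.
\item The elements $\widetilde x$, $x\in\q$, generate a dense
$\CC[[h]]$-subalgebra of $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $x\in\q$, then \eqref{eq:leibniz} and \eqref{eq:hits} give
$\widetilde{\ell(f)\cdot x}=\widetilde x(f\star-)-\widetilde x(f)\in B$. So $\q$
is $P$-stable, and Lemma~\ref{lem:density} applies.

(2) Since $\overline B=U(\q_0)$, it suffices to lift each element of $\q_0$ to
$\q$. Consider
\[
 N:=\{u\in\Uu\mid u(-\star f')\in B\text{ for all }f'\in\m\}.
\]
This is a saturated submodule containing $B$. It also contains every
$\widetilde x$. Indeed, for $f'\in\m$, \eqref{eq:leibniz} gives
$\widetilde x(-\star f')=R(a,-)\in P$, where $a\in\Hh$ is the matrix coefficient
$u\mapsto\widetilde{u\cdot x}\,(f')$ of the adjoint representation.

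We claim that the reduction $\bar u$ of any $u\in N$ lies in $U(\q_0)+\g$. We
know that $\bar u(-\cdot f')\in U(\q_0)$ for all $f'\in\m$. As $\m$ is finitely
generated, $\bar u$ vanishes on a power of $\m$, so $\bar u\in U(\g)$. The PBW
symmetrization identifies the coalgebras $U(\q_0)\subseteq U(\g)$ with the
polynomial coalgebras $\operatorname{Sym}\q_0\subseteq\operatorname{Sym}\g$.
Under this identification, the elements $\bar u(-\cdot f')$ include all first
partial derivatives of $\bar u$. A polynomial whose first derivatives lie in
$\operatorname{Sym}\q_0$ belongs to $\operatorname{Sym}\q_0+\g$. This proves the
claim.

Choose a linear complement $W$ to $\q_0$ in $\g$. By the claim, each $u\in N$
has the form $b+\widetilde w+hu'$ with $b\in B$, $w\in W$, and $u'\in N$.
Iteration gives $N=B+\{\widetilde w\mid w\in W[[h]]\}$. If $x\in\q_0$, then
$x\in\overline B$, so
$\widetilde x\in B+hN$. Thus $\widetilde x=b+h\widetilde w$ for some $b\in B$
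and $w\in W[[h]]$, and $x-hw\in\q$ is the required lift.
\end{proof}

\subsection{The Casimir element and the deformation theorem}

Let $\s\subseteq\g$ be a $G$-stable subspace contained in $\q$. The algebra
$\Uu$ acts on $\s^*\otimes E$ from the right by
$(\varphi u)(x):=\varphi(u\cdot x)$.

\begin{lemma}\label{lem:cocycle}
There is a $\CC[[h]]$-linear map $c:B\to\s^*\otimes E$ such that
$c(\ell(f))(x)=\widetilde x(f)$ for $f\in\Hh$ and $x\in\s$, and
\begin{equation}\label{eq:cocycle}
 c(bb')=c(b)b'+\eps(b)c(b')\qquad(b,b'\in B).
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in\s$ and $n\geq0$. Since $\widetilde x\in B$, there are $a\in\Hh$ and
$j\geq0$ with $\widetilde x-h^{-j}\ell(a)\in h^n\Uu$. By \eqref{eq:R},
\[
 \widetilde x(f)\equiv h^{-j}R(f,a)=h^{-j}\ell(f)(\mathsf Sa)\pmod{h^n}.
\]
So $\ell(f)\in h^{n+j}\Uu$ implies $\widetilde x(f)\in h^n\CC[[h]]$. It follows
that the stated formula gives a well-defined map $c:P\to\s^*[[h]]$, continuous
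for the topology that $P$ inherits from $\Uu$. On $P$, equation
\eqref{eq:cocycle} is a restatement of \eqref{eq:leibniz}, and $c(1)=0$.

To pass to $B$, we need a uniform bound. By Lemma~\ref{lem:leading}, there are
$p_1,\dots,p_m\in P$ whose leading terms lie in $\g[h]$ and generate $\gr P$.
Let $k_i$ be the degrees of these terms, and choose $d\geq0$ with $k_i\leq d$
for all $i$. Subtracting scalars, which does not change the leading terms, we
may assume that $\eps(p_i)=0$. Then \eqref{eq:cocycle} gives
\[
 c(h^jp_{i_1}\cdots p_{i_r})=h^jc(p_{i_1})\,p_{i_2}\cdots p_{i_r}
 \in h^{\,j+k_{i_1}+\cdots+k_{i_r}-d}\,\s^*[[h]].
\]
Removing leading terms one at a time, we can approximate any $p\in P\cap h^k\Uu$
arbitrarily well by linear combinations of monomials
$h^jp_{i_1}\cdots p_{i_r}$ with $j+k_{i_1}+\cdots+k_{i_r}\geq k$. By continuity,
\[
 c(P\cap h^k\Uu)\subseteq h^{k-d}\s^*[[h]]\qquad\text{for all }k.
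\]
Hence the $E$-linear extension of $c$ to $P[h^{-1}]$ is continuous. It therefore
extends to $B$, and \eqref{eq:cocycle} persists.
\end{proof}

\begin{proposition}\label{prop:central}
The carrier $\q$ is contained in $\mathfrak z[[h]]$, where $\mathfrak z$ is the
center of $\g$.
\end{proposition}

\begin{proof}
Suppose not. The simple ideals of $\g$ remain simple over $E$, so the ideal
$\q[h^{-1}]$ contains at least one of them. Let $\s\neq0$ be the sum of those
that it contains. Then $\s$ is $G$-stable by Proposition~\ref{prop:carrier}(1),
and $\s\subseteq\q$ because $\q$ is saturated.

Let $t\in\s\otimes\s$ be the inverse of the Killing form of $\s$, and let
$\Omega\in U(\s)$ be the corresponding Casimir element. It is central in $\Uu$,
it acts on $\s$ as the identity, and $\eps(\Omega)=0$. Write
$J^{-1}t=\sum_ix_i\otimes y_i$ with $x_i,y_i\in\s[[h]]$. By
Lemma~\ref{lem:tilde}(2),
\[
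 \Omega=\sum_i\widetilde x_i\widetilde y_i\in B.
\]

Put $\varphi:=c(\Omega)$. Expanding $c(\Omega p)=c(p\Omega)$ by
\eqref{eq:cocycle} gives $\varphi p=c(p)+\eps(p)\varphi$ for $p\in P$. In other
words,
\[
 \bigl(\widetilde x+\varphi(x)\bigr)(f)=\varphi(\ell(f)\cdot x)
 \qquad(x\in\s[[h]],\ f\in\Hh).
\]
Multiply two such functionals and use $\Delta\ell(f)=\ell(f_1)\otimes\ell(f_2)$.
We obtain
\begin{align*}
 \Bigl(\sum_i\bigl(\widetilde x_i+\varphi(x_i)\bigr)
             \bigl(\widetilde y_i+\varphi(y_i)\bigr)\Bigr)(f)
 &=(\varphi\otimes\varphi)\bigl(\Delta(\ell(f))\,J^{-1}t\bigr)\\
 &=\eps(f)\sum_i\varphi(x_i)\varphi(y_i),
\end{align*}
since $\Delta(u)J^{-1}t=J^{-1}\Delta_0(u)t=\eps(u)J^{-1}t$ for all $u\in\Uu$.
After expanding the left side and cancelling the scalar term, this becomes
\[
 \Omega+\widetilde w=0,\qquad
 w:=\sum_i\bigl(\varphi(x_i)y_i+\varphi(y_i)x_i\bigr)\in\s\otimes E,
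\]
where $x\mapsto\widetilde x$ is extended $E$-linearly. The leading coefficient
of $\widetilde w$ equals that of $w$, so $\Omega\in\s$. This contradicts the PBW
theorem, because $\Omega$ has nonzero quadratic symbol $t$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $X:=\g\oplus\CC[G/G^\circ]$. The $G$-submodule $\mathfrak z\subseteq\g$ acts
on $X$ by zero. By Proposition~\ref{prop:central} and the definition of
$\widetilde x$, every $\widetilde x$ with $x\in\q$ acts on $X[[h]]$ by zero. By
Proposition~\ref{prop:carrier}(2), the algebra $B$ then acts by scalars. So does
$G$, by Lemma~\ref{lem:density}. Since $X$ has a nonzero fixed vector, $G$ acts
trivially on $X$. The second summand shows that $G$ is connected, and the first
shows that $\g$ is abelian. Being reductive, $G$ is a torus.
\end{proof}

\begin{remark}
The curve $\Sigma$ served only to supply Lemma~\ref{lem:density}. The same proof
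applies to any $\CC[[h]]$-valued cocycle $J\equiv\eps\otimes\eps\pmod h$ whose
$R$-form is nondegenerate over $E$. The congruence is used throughout, so the
argument does not answer Question~\ref{q:torus} for arbitrary cocycles. \qed
\end{remark}

\end{document}
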